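\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pgl}{\operatorname{pgl}}
\newcommand{\splin}{\operatorname{sl}}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\xra}{\xrightarrow}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Yang--Baxter equations and the octahedral axiom}
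\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that triple Massey products
produce solutions of the associative and classical Yang--Baxter equations,
including all elliptic $r$-matrices. Both equations and the unitarity condition
follow from one partial fraction formula, valid in every triangulated category.
No enhancement and no cyclic $A_\infty$-structure have to be constructed.
\end{abstract}

\maketitle

\section*{Introduction}

A classical $r$-matrix for a Lie algebra $\mathfrak g$ is a meromorphic
$\mathfrak g\otimes\mathfrak g$-valued solution of the classical Yang--Baxter
equation (CYBE)
$$[r^{12}(v),r^{13}(v+v')]+[r^{12}(v),r^{23}(v')]+[r^{13}(v+v'),r^{23}(v')]=0.$$
In \cite{P1} Polishchuk introduced its associative counterpart (AYBE)
\begin{equation}\label{AYBE}
r^{12}(-u',v)r^{13}(u+u',v+v')-r^{23}(u+u',v')r^{12}(u,v)
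+r^{13}(u,v+v')r^{23}(u',v')=0.
\end{equation}
His main result is that certain triple Massey products are unitary solutions of
the AYBE and the CYBE \cite[Theorems 1 and 2]{P1}. Applied to the derived
category of an elliptic curve, it gives all the elliptic $r$-matrices of Belavin
and Drinfeld \cite{BD}, together with solutions of the AYBE specializing to them.

The Massey products in question are defined by distinguished triangles, but the
proof in \cite{P1} leaves the triangulated category. One chooses a
dg-enhancement, passes to a minimal $A_\infty$-model, arranges that this model is
cyclic, and checks that its product $m_3$ computes the Massey products. Only then
can the $A_\infty$-constraint be applied. The later categorical treatments
\cite{BK,BH,LP,BP} also rest on cyclic $A_\infty$-structures. The existence of
such a structure is a substantial input. For singular curves it is listed as
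unsettled in \cite[Section 3]{BH}; see \cite{P3} for later constructions.

In this paper we remove all these steps. We regard the diagram
$X\to E\leftarrow X'$ which defines a Massey product as a meromorphic map from
$X$ to $X'$. One octahedron shows that the residues of a product of two such maps
are given by the usual rule (Lemma \ref{product}). Writing $R(a)$ for the map
with residue $a$, the rule says
\begin{equation}\label{RB0}
R(a)R(b)=R\bigl(aR(b)+R(a)b\bigr).
\end{equation}
This is the AYBE. Its antisymmetrization is the CYBE. Unitarity says that the
traces of the two residues add up to zero. The proof uses only the axioms of a
triangulated category and Serre duality, so it works over any field, for singular
curves, and for categories without an enhancement.

Theorem \ref{main} also contains Theorems 1 and 2 of \cite{P1} in their original
$A_\infty$ form. When a cyclic minimal $A_\infty$-structure is given in advance,
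the argument of \cite{P1} is already short. In that setting we use the same
constraint and only merge the two proofs into one; the real saving is that the
applications no longer pass through it. These applications are Theorems
\ref{curve} and \ref{ell}. We do not treat the other topics of \cite{P1}
(spherical twists, trigonometric examples, scalar solutions, uniqueness of
liftings).

The ingredients have classical sources. Lemma \ref{product} is Verdier's
composition of fractions with the cones recorded, and the resulting relation
between Massey products is a form of Toda's Jacobi identity
\cite[Chapter I]{T}. Formula \eqref{RB0} is the Rota--Baxter identity. The
operator form of the CYBE is due to Semenov-Tian-Shansky \cite{S}, and the link
between the AYBE and Rota--Baxter operators to Aguiar \cite{A}. The closest
earlier arguments are the residue proofs for sheaves on a curve, due to Cherednik
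\cite{Ch}, Polishchuk \cite{P2}, and Burban and Galinat \cite{BG}. They also avoid
$A_\infty$-structures, but they need the curve and do not give the categorical
theorem. Maps into iterated cones also play the role of meromorphic sections in
\cite{P3}. The computation in Section \ref{ell-sec} is a short version of those
in \cite{BH,BP}.

\section{Massey products and partial fractions}

\subsection{Fractions in a triangulated category}

Let $\DD$ be a triangulated category over a field $k$, and put
$\Hom^i(X,Y)=\Hom(X,Y[i])$. A \emph{fraction} $\si$ from $X$ to $X'$ consists of
a distinguished triangle and a morphism
$$X'\xra{\ \iota\ }E\xra{\ p\ }P\xra{\ g\ }X'[1],\qquad s:X\to E.$$
One should think of $\si$ as $\iota^{-1}s$. Its \emph{polar part} is the pair
$(f,g)$, where $f=ps:X\to P$. Note that $gf=0$.

If $\Hom^\bullet(P,Z)=0$, then every $h:X'\to Z$ equals $\wt h\iota$ for a unique
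$\wt h:E\to Z$, and we put
$$h\si=\wt hs:X\to Z.$$
By definition, $h\si$ represents the triple Massey product of $f,g,h$
\cite[Section 1.1]{P1}. Dually, if $\Hom^\bullet(Z',P)=0$, then for
$e:Z'\to X[1]$ there is a unique $\si e:Z'\to X'[1]$ with
$\iota[1]\circ(\si e)=s[1]\circ e$. We have
\begin{equation}\label{adj}
(h\si)[1]\circ e=h[1]\circ(\si e),
\end{equation}
since both sides equal $\wt h[1]\,s[1]\,e$.

\begin{lem}\label{product}
For $\nu=1,2$ let $\si_\nu$ be a fraction from $X_\nu$ to $X_{\nu+1}$ with polar
part $X_\nu\xra{f_\nu}P_\nu\xra{g_\nu}X_{\nu+1}[1]$. Assume that
$\Hom^\bullet(P_1,P_2)=0$. Then there is a fraction $\si$ with polar part
$$X_1\xra{\ (f_1,\ f_2\si_1)\ }P_1\oplus P_2\xra{\ (\si_2g_1,\ g_2)\ }X_3[1]$$
such that $h\si=(h\si_2)\si_1$ for every $h:X_3\to Z$ with
$\Hom^\bullet(P_1\oplus P_2,Z)=0$.
\end{lem}

\begin{proof}
We mark the data of $\si_\nu$ with the index $\nu$. Choose a distinguished
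triangle
$$X_3\xra{\ \iota\ }E\xra{(q_1,q_2)}P_1\oplus P_2\xra{(\si_2g_1,\,g_2)}X_3[1].$$
The composition $P_2\to P_1\oplus P_2\to X_3[1]$ is $g_2$. The octahedral axiom
for this composition gives a morphism $w:E_2\to E$, with $w\iota_2=\iota$ and
$q_2w=p_2$, such that the lower row below is distinguished:
$$\begin{array}{ccccccc}
X_2&\xra{\ \iota_1\ }&E_1&\xra{\ p_1\ }&P_1&\xra{\qquad g_1\qquad}&X_2[1]\\[2pt]
{\scriptstyle s_2}\big\downarrow&&{\scriptstyle t}\big\downarrow&&\big\|&&
\big\downarrow{\scriptstyle s_2[1]}\\[2pt]
E_2&\xra{\ w\ }&E&\xra{\ q_1\ }&P_1&\xra{\iota_2[1]\circ(\si_2g_1)}&E_2[1].
\end{array}$$
The right square commutes by the definition of $\si_2g_1$. Hence there is a
morphism $t$ making the diagram commutative. Define $\si$ by $s=ts_1:X_1\to E$.

We have $q_1s=p_1s_1=f_1$. Also $(q_2t)\iota_1=q_2ws_2=f_2$, so $q_2s=f_2\si_1$.
Finally, let $h=\wt h\iota$. Then $h=(\wt hw)\iota_2$, so
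$h\si_2=\wt hws_2=(\wt ht)\iota_1$. Therefore $(h\si_2)\si_1=\wt hts_1=h\si$.
\end{proof}

\subsection{Residues}

Fix finitely many objects $Y_j$ with $\dim\Hom^1(Y_j,X')<\infty$, and consider
fractions for which $P$ is a finite direct sum of copies of the $Y_j$. Let
$f_\alpha$ and $g_\alpha$ be the components of $f$ and $g$. The \emph{residue} of
$\si$ is
$$\Res\si=\sum_\alpha f_\alpha\otimes g_\alpha\in
\bigoplus_j\Hom(X,Y_j)\otimes\Hom^1(Y_j,X').$$
Let $K$ be the kernel of the composition map from this space to $\Hom^1(X,X')$.
The next lemma is the usual linearity of Massey products.

\begin{lem}\label{linear}
The residues of fractions are exactly the elements of $K$. Suppose that
$\Hom^\bullet(Y_j,Z)=0$ for all $j$. Then the operator
$\Hom(X',Z)\to\Hom(X,Z)$, $h\mapsto h\si$, taken modulo operators induced by
$\Hom(X,X')$, depends only on $\Res\si$, and depends on it linearly.
\end{lem}

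\begin{proof}
Put $U=\bigoplus_j\Hom^1(Y_j,X')\otimes Y_j$, so that residues lie in
$\Hom(X,U)$. Choose a distinguished triangle $X'\to T\to U\xra{\ev}X'[1]$. For any
$\si$, the $g_\alpha$ define a morphism $\varphi:P\to U$ with $g=\ev\circ\varphi$
and $\varphi f=\Res\si$. Complete $\id_{X'}$ and $\varphi$ to a morphism of
triangles by $\psi:E\to T$. Replacing $s$ by $\psi s:X\to T$ changes neither
$\Res\si$ nor $h\si$. So we may use this one triangle for all fractions. Now
$h\si=\wt hs$ is linear in $s$, and the lemma follows from the exact sequence
$$\Hom(X,X')\to\Hom(X,T)\xra{\Res}\Hom(X,U)\to\Hom^1(X,X').\qedhere$$
\end{proof}

\subsection{The associative and classical Yang--Baxter equations}\label{YB-sec}

Now let $\DD$ be either a triangulated category, or an $A_\infty$-category with
$m_1=0$ and strict units. In the second case we use the signs of \cite{GJ}, as in
\cite{P1}. Let $X_1,X_2,X_3,Y_1,Y_2,Y_3$ be objects with $\Hom^\bullet(Y_i,Y_j)=0$
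for $i\ne j$. Suppose we are given perfect pairings of finite-dimensional spaces
$$\langle\cdot,\cdot\rangle:V_{ij}\otimes\Hom^1(Y_j,X_i)\to k,
\qquad V_{ij}=\Hom^0(X_i,Y_j).$$
We consider two cases:
\begin{itemize}
\item[(I)] $\Hom^\bullet(X_i,X_j)=0$ for $i\ne j$;
\item[(II)] $X_1=X_2=X_3=X$, $\Hom^0(X,X)=k$, and $\langle f,g\rangle=\Tr_X(gf)$
for an isomorphism $\Tr_X:\Hom^1(X,X)\to k$.
\end{itemize}
If $\DD$ is triangulated, we assume that there are linear functionals $\Tr_Z$ on
$\Hom^1(Z,Z)$, for $Z$ among our objects, such that
\begin{equation}\label{serre}
\langle f,g\rangle=\Tr_{X_i}(gf)=\Tr_{Y_j}(f[1]g).
\end{equation}
This holds for any bifunctorial pairing, such as Serre duality in a Calabi--Yau
category of dimension $1$: take $\Tr_Z=\langle\id_Z,\cdot\rangle$. If $\DD$ is an
$A_\infty$-category, we assume instead the cyclicity condition of \cite{P1}:
\begin{equation}\label{cyc}
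\langle m_3(f_1,g_1,f_2),g_2\rangle=-\langle f_1,m_3(g_1,f_2,g_2)\rangle
=-\langle m_3(f_2,g_2,f_1),g_1\rangle.
\end{equation}
Here $f_1,g_1,f_2,g_2$ have degrees $0,1,0,1$ and form a cycle
$X_i\to Y_j\to X_{i'}\to Y_{j'}\to X_i$ with $i\neq i'$ and $j\ne j'$.

We identify a tensor
$a=\sum f_\alpha\otimes g_\alpha\in V_{ij}\otimes\Hom^1(Y_j,X_{i'})$ with the
operator
$$a:V_{i'j}\to V_{ij},\qquad \phi\mapsto\sum\langle\phi,g_\alpha\rangle f_\alpha.$$
For $i\ne i'$ and $l\ne j$, the Massey product with $a$ is an operator
$R_l(a):V_{i'l}\to V_{il}$. In a triangulated category it is $h\mapsto h\si$,
where $\Res\si=a$. In an $A_\infty$-category it is
$h\mapsto\sum m_3(f_\alpha,g_\alpha,h)$. In case (II) we require $\tr a=0$, which
means $a\in K$, and we consider $R_l(a)$ modulo scalars.

Define tensors $r^{X_iX_{i'}}_{Y_jY_l}=\sum r'\otimes r''$ by
\begin{equation}\label{def-r}
R_l(a)=\sum\tr(ar')\,r''.
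\end{equation}
In case (I) this gives a map $V_{ij}\otimes V_{i'l}\to V_{i'j}\otimes V_{il}$. In
case (II) it gives an element $r_{Y_jY_l}\in\pgl(V_{1j})\otimes\pgl(V_{1l})$,
since $\pgl$ is dual to $\splin$. These are the tensors of
\cite[Sections 1.2, 1.3]{P1}.

\begin{thm}\label{main}
In case {\rm(I)} one has $(r^{X_1X_2}_{Y_1Y_2})^{21}=-r^{X_2X_1}_{Y_2Y_1}$ and
\begin{equation}\label{A}
(r^{X_3X_2}_{Y_1Y_2})^{12}(r^{X_1X_3}_{Y_1Y_3})^{13}
-(r^{X_1X_3}_{Y_2Y_3})^{23}(r^{X_1X_2}_{Y_1Y_2})^{12}
+(r^{X_1X_2}_{Y_1Y_3})^{13}(r^{X_2X_3}_{Y_2Y_3})^{23}=0
\end{equation}
as a map $V_{11}\otimes V_{22}\otimes V_{33}\to V_{21}\otimes V_{32}\otimes V_{13}$.
In case {\rm(II)} one has $r_{Y_1Y_2}^{21}=-r_{Y_2Y_1}$ and
\begin{equation}\label{C}
[r^{12}_{Y_1Y_2},r^{13}_{Y_1Y_3}]+[r^{12}_{Y_1Y_2},r^{23}_{Y_2Y_3}]
+[r^{13}_{Y_1Y_3},r^{23}_{Y_2Y_3}]=0.
\end{equation}
\end{thm}

\begin{proof}
Take $a=\sum f_1\otimes g_1:V_{21}\to V_{11}$ and
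$b=\sum f_2\otimes g_2:V_{32}\to V_{22}$, traceless in case (II). We claim that
\begin{align}
R_3(a)R_3(b)&=R_3\bigl(aR_1(b)+R_2(a)b\bigr),\label{RB}\\
\tr(aR_1(b))+\tr(R_2(a)b)&=0\quad\text{when $X_3$ is replaced by $X_1$.}\label{sum}
\end{align}
The argument on the right of \eqref{RB} has one component at $Y_1$ and one at
$Y_2$. In case (II), formula \eqref{RB} is meant modulo scalars, and $R_l(a)$,
$R_l(b)$ denote the actual operators given by $m_3$ or by fixed fractions.

Let $\DD$ be triangulated. Fix fractions $\si_1,\si_2$ with residues $a,b$, where
$P_\nu$ is a sum of copies of $Y_\nu$. By \eqref{adj} and \eqref{serre},
$\langle\phi,\si_2g_1\rangle=\langle\phi\si_2,g_1\rangle$ for $\phi\in V_{31}$. So
the fraction $\si$ of Lemma \ref{product} has residue
$$\sum f_1\otimes\si_2g_1+\sum f_2\si_1\otimes g_2=aR_1(b)+R_2(a)b.$$
Now \eqref{RB} is the equality $(h\si_2)\si_1=h\si$. When $X_3$ is replaced by
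$X_1$, the left side of \eqref{sum} is $\Tr_{X_1}(gf)$, where $(f,g)$ is the polar
part of $\si$. It vanishes because $gf=0$.

Let $\DD$ be an $A_\infty$-category. Consider the constraint for
$(f_1,g_1,f_2,g_2,h)$ with $h\in V_{33}$, summed over the terms of $a$ and $b$.
The $Y_j$ are orthogonal and $\sum m_2(f_\nu,g_\nu)=0$. So the only term containing
$m_2$ that can survive is $m_2(m_4(f_1,g_1,f_2,g_2),h)$. As an operator in $h$, it
is zero in case (I) and scalar in case (II). Up to this term the constraint reads
$$m_3(f_1,g_1,m_3(f_2,g_2,h))=m_3(f_1,m_3(g_1,f_2,g_2),h)+m_3(m_3(f_1,g_1,f_2),g_2,h).$$
The second equality in \eqref{cyc} gives $\sum f_1\otimes m_3(g_1,f_2,g_2)=aR_1(b)$,
so this is \eqref{RB}. The equality of the outer terms in \eqref{cyc} is
\eqref{sum}. This proves the claim.

It remains to rewrite the claim in terms of tensors. By \eqref{def-r}, formula
\eqref{sum} is the asserted skew-symmetry paired with $a\otimes b$. After
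relabelling, it shows that contracting the second factor of $r^{X_3X_2}_{Y_1Y_2}$
with $b$ gives $-R_1(b)$. So if we contract the first two factors with
$a\otimes b$, the left sides of \eqref{A} and \eqref{C} become, term by term,
\begin{gather*}
-R_3(aR_1(b))-R_3(R_2(a)b)+R_3(a)R_3(b),\\
-R_3([a,R_1(b)])-R_3([R_2(a),b])+[R_3(a),R_3(b)].
\end{gather*}
The first expression vanishes by \eqref{RB}. To see that the second vanishes,
subtract from \eqref{RB} the same formula with $(a,Y_1)$ and $(b,Y_2)$
interchanged.
\end{proof}

\subsection{Vector bundles on curves of genus one}

Let $C$ be a connected reduced projective curve whose dualizing sheaf is
trivialized by a section $\eta$. Let $\DD$ be the triangulated category of perfect
complexes on $C$. Serre duality is a bifunctorial perfect pairing between
$\Hom(X,Y)$ and $\Hom^1(Y,X)$, so \eqref{serre} holds. For a vector bundle $X$ and
a smooth $k$-point $y$, the residue with respect to $\eta$ gives an exact sequence
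\begin{equation}\label{res-seq}
0\to X\to X(y)\xra{\Res_y}X_y\otimes\OO_y\to0.
\end{equation}
We normalize the duality by residues in the standard way (see
\cite[Sections 3, 4]{BK}): on the coboundary of an endomorphism $c$ of $X_y$, the
functional $\Tr_X$ takes the value $\tr c$.

Thus Theorem \ref{main} applies to the sheaves $Y_j=\OO_{y_j}$ of distinct smooth
points, together with three mutually orthogonal bundles in case (I), or one simple
bundle in case (II). To avoid transposes we write $X_i=W_i^\vee$, so that $V_{ij}$
is the fiber of $W_i$ at $y_j$.

\begin{thm}\label{curve}
In both cases the Massey product is determined by
$$R_2(\Res_{y_1}s)=s(y_2),\qquad s\in\Hom(W_2,W_1(y_1)).$$
The corresponding tensor is non-degenerate, that is, $R_2$ is bijective, if and
only if $\Hom(W_2,W_1(y_1-y_2))=0$.
\end{thm}

\begin{proof}
The sequence \eqref{res-seq} for $X_2$ and $y_1$, together with
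$s^\vee:X_1\to X_2(y_1)$, is a fraction $\si$. Clearly $h\si=s(y_2)h$ for
$h\in V_{22}$. A basis $(e_\alpha)$ of $V_{21}$ splits the last term of
\eqref{res-seq} into copies of $\OO_{y_1}$. Then $f_\alpha=(\Res_{y_1}s)e_\alpha$,
and $(g_\alpha)$ is the basis dual to $(e_\alpha)$ by our normalization. Hence
$\Res\si=\Res_{y_1}s$. By the long exact sequence of \eqref{res-seq}, every
operator arises as such a residue in case (I), and every traceless operator does
in case (II).

The source and target of $R_2$ have the same dimension. The kernel of $R_2$
consists of the residues of those $s$ which vanish at $y_2$; in case (II) one
first subtracts a scalar from $s$. Such an $s$ is determined by its residue, so
the kernel is isomorphic to $\Hom(W_2,W_1(y_1-y_2))$.
\end{proof}

\begin{rem}
Simple bundles on an elliptic curve are stable, so for them the criterion says
that $W_2\not\simeq W_1(y_1-y_2)$, as in \cite[Theorem 4(c)]{P1}. On a reducible
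curve one has to keep the form given above. For example, on a cycle of two lines
take $W_2=\OO$, a line bundle $W_1$ of bidegree $(1,-1)$, and $y_j$ on the $j$-th
line. Then $W_1$ is acyclic, while $W_1(y_1-y_2)$ is nontrivial and has a nonzero
section.
\end{rem}

\section{Elliptic solutions}\label{ell-sec}

Let $C=\C/\Lambda$, where $\Lambda=\Z+\Z\tau$ and $\operatorname{Im}\tau>0$. Take
$\eta=dz$ and put $\ee(z)=\exp(2\pi iz)$. Let $\theta$ be the odd Jacobi theta
function. The Kronecker function
$$\Phi(w,z)=\frac{\theta'(0)\,\theta(w+z)}{\theta(w)\,\theta(z)},\qquad w\notin\Lambda,$$
has simple poles at $z\in\Lambda$, with residue $1$ at $z=0$, and satisfies
$$\Phi(w,z+1)=\Phi(w,z),\qquad \Phi(w,z+\tau)=\ee(-w)\Phi(w,z).$$
Let $L_w$ be the line bundle of degree zero with multipliers $1$ and $\ee(-w)$. It
is trivial for $w\in\Lambda$ and acyclic otherwise.

Fix coprime integers $n\geq1$ and $d$, and put $\varepsilon=\ee(d/n)$. Let
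$A=\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{n-1})$, and let $B$ be the
cyclic shift matrix with $AB=\varepsilon BA$. For $0\le p,q<n$ set
$$T_{pq}=A^pB^q,\qquad\gamma_{pq}=d(p+q\tau)/n.$$
The $T_{pq}$ form a basis of $\Mat_n(\C)$, and the dual basis for the trace form is
$\frac1nT_{pq}^{-1}$. Conjugation by $A$ multiplies $T_{pq}$ by $\varepsilon^q$, and
conjugation by $B$ multiplies it by $\varepsilon^{-p}$. For $x\in\C$ let $W_x$ be
the bundle of rank $n$ whose sections satisfy
$$\psi(z+1)=A\psi(z),\qquad\psi(z+\tau)=\ee(dz/n-x)B\psi(z).$$
These two conditions are compatible because $AB=\varepsilon BA$.

\begin{thm}\label{ell}
The Massey products for the bundles $W_x^\vee$ and the sheaves $\OO_y$ are given in
case {\rm(I)} by
\begin{equation}\label{r-ell}
r(u,v)=\frac1n\sum_{p,q}\ee(dqv/n)\,\Phi(u+\gamma_{pq},v)\;T_{pq}^{-1}\otimes T_{pq},
\end{equation}
where $u=x_1-x_2$ and $v=y_2-y_1$. This is a non-degenerate solution of
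\eqref{AYBE} with $r^{21}(-u,-v)=-r(u,v)$.

For $n\ge2$ let $\ov r(v)$ be the value at $u=0$ of the projection of $r(u,v)$ to
$\splin_n\otimes\splin_n$. Then $\ov r(v)$ is the Massey product in case {\rm(II)},
and it is a non-degenerate solution of the CYBE with $\ov r^{21}(-v)=-\ov r(v)$.
Every non-degenerate elliptic solution of the CYBE for $\splin_n$ is of this form,
up to a constant factor, a rescaling of $v$ and an automorphism of $\splin_n$.
\end{thm}

\begin{proof}
A meromorphic map $W_{x_2}\to W_{x_1}$ is a matrix function with
$s(z+1)=As(z)A^{-1}$ and $s(z+\tau)=\ee(-u)Bs(z)B^{-1}$. Write
$s=\sum\ee(dqz/n)s_{pq}(z)T_{pq}$. The conditions say that $s_{pq}$ is a section of
$L_{u+\gamma_{pq}}$. Thus
$$\mathcal{H}om(W_{x_2},W_{x_1})\simeq\bigoplus_{p,q}L_{u+\gamma_{pq}}.$$
The $\gamma_{pq}$ represent $\frac1n\Lambda/\Lambda$. So each $W_x$ is simple, and
$W_{x_1}$, $W_{x_2}$ are orthogonal when $nu\notin\Lambda$. For
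$u+\gamma_{pq}\notin\Lambda$, the map
$$s(z)=\ee\bigl(dq(z-y_1)/n\bigr)\,\Phi(u+\gamma_{pq},z-y_1)\,T_{pq}$$
has a single simple pole on $C$, at $y_1$, with residue $T_{pq}$. Hence Theorem
\ref{curve} and \eqref{def-r} give \eqref{r-ell} in case (I). In case (II) they give
the same sum with $u=0$ and the term $p=q=0$ omitted, which is $\ov r(v)$. No
coefficient vanishes identically, so both tensors are generically non-degenerate.
The equations and the skew-symmetry follow from Theorem \ref{main}, with
$u'=x_2-x_3$ and $v'=y_3-y_2$.

For the last assertion we use, as in \cite{P1}, the classification of
\cite[Sections 4, 5]{BD}. It says that after the indicated transformations a
non-degenerate elliptic solution $\rho$ has the following properties for some
$\tau$ and $d$. Its poles are simple and lie on $\Lambda$, its residue at $0$ is
the Casimir tensor of the trace form, and
$$\rho(v+1)=(1\otimes\Ad A)\rho(v),\qquad\rho(v+\tau)=(1\otimes\Ad B)\rho(v).$$
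The function $\ov r$ has the same properties. So $\rho-\ov r$ is entire and
$n\Lambda$-periodic, hence constant. This constant is zero, because $\Ad A$ and
$\Ad B$ have no common nonzero fixed vector in $\splin_n$.
\end{proof}

\end{document}
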